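# A Short Pathwise Proof of Throughput-Optimal Broadcast on Directed Acyclic Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider broadcast in a wireless network whose topology is a directed acyclic graph (DAG). Sinha, Paschos, Li and Modiano proved that a max-weight policy driven by packet deficits attains the broadcast capacity of such a network. We give a short deterministic proof. After the fluctuation of the arrivals is subtracted, the sum of the squared deficits grows by $o(t)$ in slot $t$, so every deficit is sublinear. The proof needs no randomized comparison policy, no negative drift and no stability theorem. It covers every arrival sequence that has a long-run rate, including a rate equal to the capacity. Like the original proof, it uses the back-pressure convention that a link of negative differential backlog stays idle. A five-node example shows that the theorem is false without this convention.

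## I. Introduction and Related Work

A broadcast policy must get every packet from a source to every other node, while using only non-interfering links in each slot. Packets are copied as they travel, so there is no flow conservation on which to base a queueing analysis. Sinha, Paschos, Li and Modiano [1], [2] resolved this for DAGs. Their policy $\pi^*$ delivers packets in order and schedules links according to how far each node lags behind its slowest in-neighbor. Their main result [1, Theorem 2] is that $\pi^*$ supports every arrival rate below an explicit cut bound $\lambda_{\mathrm{DAG}}$, which is therefore the broadcast capacity.

The proof in [1] has four stages:

1. It builds a randomized policy whose service rates increase strictly along a topological order.
2. It compares $\pi^*$ with that policy to obtain a negative expected drift, and hence strong stability, assuming that the arrivals have a finite second moment.
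3. It invokes a theorem that converts strong stability into almost sure rate stability.
4. It sums the deficits along a path to the source.

In this paper we observe that a throughput statement needs much less. It suffices that a quadratic potential be $o(T^2)$ at time $T$, and this can be checked on each sample path. Our contributions are as follows.

- We prove the theorem from one max-weight inequality and one telescoping sum. Probability enters only through the strong law of large numbers for the arrivals.
- The same proof covers arrivals of infinite variance, dependent or adversarial arrivals, and the boundary rate $\lambda=\lambda_{\mathrm{DAG}}$.
- We make explicit an idling convention that the proof in [1] uses but the pseudocode omits, and we show that it cannot be dropped.

The policy, the deficits and the regrouping of a quadratic drift into link weights are from [1], which builds on the back-pressure method of Tassiulas and Ephremides [3]. Earlier, Zhang et al. [4] used single-node cuts, per-neighbor back-pressure and induction along a topological order for acyclic overlays. Later work extends the stochastic analysis of $\pi^*$ to time-varying links [5] and treats general graphs with a different policy [6].

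Several ideas in our proof are known for ordinary queues. Neely [7, Theorem 3] showed that a bounded expected drift already gives rate stability under a second-moment condition. Rate stability of max-weight rules for arrivals that merely have a long-run rate was obtained by trajectory arguments in [8], [9] and by fluid limits in [10]. Subtracting accumulated noise from the state is a standard device in stochastic approximation [11]. We invoke none of these results. The step specific to broadcast is that the noise has to be subtracted only at nodes whose sole in-neighbor is the source.

Section II gives the model and Section III bounds the capacity. Section IV states the policy and the theorem, and Section V concludes. All proofs are in the Appendix.

## II. The Wireless Network Model

The network is a finite DAG $\mathcal G=(V,E)$, possibly with parallel links, and has a source $r$. Link $e$ can carry $c_e$ packets in a slot in which it is active. The feasible activations form an arbitrary nonempty set $\mathcal S\subseteq\{0,1\}^E$. We write $\mathrm{In}(j)$ for the set of in-neighbors of $j$. For $\beta\in\mathrm{conv}(\mathcal S)$, the capacity offered to node $j$ is
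$$
\mu_j(\beta)=\sum_{e\text{ entering }j}c_e\beta_e .
$$
We assume that every node is reachable from $r$. Otherwise some node other than $r$ has no incoming link, and no positive rate is possible.

Let $R_j(t)$ be the number of distinct packets that node $j$ holds at the start of slot $t=0,1,2,\dots$, with $R_j(0)=0$. In slot $t$, $A(t)\ge0$ packets arrive at the source, so $R_r(t+1)=R_r(t)+A(t)$. In [1] the $A(t)$ are i.i.d. with mean $\lambda$. We use only the consequence that $R_r(T)/T\to\lambda$ with probability 1.

## III. Wireless Broadcast Capacity

A policy chooses in each slot an activation in $\mathcal S$ and the packets to be sent on the active links.

**Definition 1.** A policy *supports* the arrival rate $\lambda$ if $\min_{j\in V}\liminf_{T\to\infty}R_j(T)/T=\lambda$ with probability 1. The *broadcast capacity* $\lambda^*$ is the supremum of the rates that some policy supports.

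As in [1], put
$$
\lambda_{\mathrm{DAG}}=\max_{\beta\in\mathrm{conv}(\mathcal S)}\ \min_{j\ne r}\ \mu_j(\beta).
\tag{1}
$$

**Lemma 1.** $\lambda^*\le\lambda_{\mathrm{DAG}}$.

*Proof.* See Appendix A.

## IV. DAG Broadcast Algorithm

### A. The broadcast policy

Packets are numbered in order of arrival, and node $j$ holds packets $1,\dots,R_j(t)$. We write $x^+=\max\{x,0\}$, and we omit the argument $t$ within a single slot. Sums over nodes exclude $r$.

**Algorithm 1 (the policy $\pi^*$ of [1]).** In each slot, with all ties broken arbitrarily:

1. Each node $j\neq r$ picks an in-neighbor $p(j)$ that holds the fewest packets. Its *deficit* is $X_j=R_{p(j)}-R_j$.
2. Its *differential backlog* is $w_j=X_j-\sum_{k:\,p(k)=j}X_k$. Every link entering $j$ gets the weight $w_j^+$.
3. The controller picks $s\in\mathcal S$ to maximize the total weight $\sum_j w_j^+\mu_j(s)$.
4. Node $j$ receives its next $d_j$ packets, where $d_j=\min\{X_j,\mu_j(s)\}$ if $w_j>0$, and $d_j=0$ if $w_j<0$. Either choice is allowed if $w_j=0$.

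Since $d_j\le X_j$, every in-neighbor of $j$ already holds these packets, so they can be divided among the active links. For the same reason the deficits stay nonnegative, and no node receives a packet that the source did not yet hold:
$$
X_j(t)\ge0,\qquad R_j(t+1)\le R_r(t)\qquad(j\ne r).
\tag{2}
$$

### B. Throughput optimality

**Theorem 1.** *Let the arrival sequence satisfy $R_r(T)/T\to\lambda$, where $\lambda\le\lambda_{\mathrm{DAG}}$. Then under $\pi^*$,*
$$
\lim_{T\to\infty}\frac{R_j(T)}{T}=\lambda\qquad\text{for every }j\in V .
$$
*In particular, this holds with probability 1 for i.i.d. arrivals of mean $\lambda\le\lambda_{\mathrm{DAG}}$. Hence $\lambda^*=\lambda_{\mathrm{DAG}}$, and $\pi^*$ achieves the broadcast capacity.*

*Proof.* See Appendix B.

The case of i.i.d. arrivals with $\lambda<\lambda_{\mathrm{DAG}}$ is [1, Theorem 2]. On the way to that theorem, [1] also bounds the time-averaged expected deficits when the variance is finite. That bound is not part of the theorem, and we do not need it.

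### C. Links of negative differential backlog

The pseudocode in [1] does not state the clause "$d_j=0$ if $w_j<0$", but the proof there relies on it. The drift computation in [1, Appendix C] replaces $w_j$ by $w_j^+$ in an equality, which is valid only if links with $w_j<0$ are not served.

Suppose that $\mathcal S$ is closed under switching links off, as it is in wired networks and under primary interference. Then the clause only selects among the maximizers in Step 3, because removing a link of weight zero does not change the total weight. The next lemma shows that the theorem of [1] has to be read with this clause. The lemma is not used in the proof of Theorem 1.

**Lemma 2.** *Suppose that Step 4 instead sets $d_j=\min\{X_j,\mu_j(s)\}$ for every $j\neq r$, and that ties in Step 1 go to the highest index, as suggested in [1]. There is a five-node DAG with $\lambda_{\mathrm{DAG}}\ge14$ in which constant arrivals $A(t)=13$ leave some node with throughput $12$.*

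*Proof.* See Appendix C.

## V. Conclusion

The throughput optimality of $\pi^*$ is a deterministic fact about each arrival sequence that has a feasible long-run rate. Max-weight scheduling keeps the squared, centered deficits at $o(T^2)$, and acyclicity then passes the rate of the source to every node.

## Appendix

### A. Proof of Lemma 1

Under any policy, the average $\beta$ of the first $T$ activations lies in $\mathrm{conv}(\mathcal S)$, and $R_j(T)/T\le\mu_j(\beta)$ for $j\ne r$. So $\min_{j\neq r}R_j(T)/T\le\lambda_{\mathrm{DAG}}$ for every $T$. A finite minimum commutes with $\liminf$, so no policy supports a rate above $\lambda_{\mathrm{DAG}}$. ∎

### B. Proof of Theorem 1

Let $n=|V|-1$ and $C=\sum_e c_e$, and adopt the notation $d_r=\lambda$. All the numbers $d_j$ and $\mu_j(s)$ lie in $[0,C]$.

**Step 1: the max-weight inequality.** We claim that in every slot
$$
\sum_j X_j\,(d_{p(j)}-d_j)=\sum_j w_j\,(\lambda-d_j)\le nC^2 .
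\tag{3}
$$
For the equality, write $d_{p(j)}-d_j=(\lambda-d_j)-(\lambda-d_{p(j)})$ and collect the coefficient of each $\lambda-d_j$. The source contributes nothing, since $d_r=\lambda$.

For the inequality, we first check that
$$
w_j(\lambda-d_j)\le w_j^+\big(\lambda-\mu_j(s)\big)+C^2 .
$$
If $w_j\le0$, the left side equals $\lambda w_j\le0$. If $w_j>0$, then either $d_j=\mu_j(s)$, or $w_j\le X_j<\mu_j(s)\le C$. In both cases $w_j(\mu_j(s)-d_j)\le C^2$, as required.

Now sum over $j$, and let $\beta$ attain the maximum in (1). The activation $s$ maximizes a linear function over $\mathcal S$, hence over $\mathrm{conv}(\mathcal S)$, so
$$
\sum_j w_j^+\mu_j(s)\ge\sum_j w_j^+\mu_j(\beta)\ge\lambda\sum_j w_j^+ .
$$
This proves (3).

**Step 2: centering the deficits.** For $j\ne r$ put
$$
F_j(t)=\begin{cases}\lambda t&\text{if }\mathrm{In}(j)=\{r\},\\[2pt] \min_{i\in\mathrm{In}(j)}R_i(t)&\text{otherwise,}\end{cases}
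\qquad Z_j(t)=F_j(t)-R_j(t).
$$
Then $|Z_j(t)-X_j(t)|\le\delta(t)$, where $\delta(t)=|R_r(t)-\lambda t|=o(t)$. Each $F_j$ is nondecreasing, and $F_j(t+1)\le F_j(t)+d_{p(j)}$:

- If $\mathrm{In}(j)=\{r\}$, this holds with equality.
- If $p(j)\ne r$, then $F_j(t+1)\le R_{p(j)}(t+1)=F_j(t)+d_{p(j)}$.
- If $p(j)=r$ and $j$ has another in-neighbor $i$, then (2) gives $F_j(t+1)\le R_i(t+1)\le R_r(t)=F_j(t)$.

So the increment $\Delta_j=Z_j(t+1)-Z_j(t)$ satisfies $\Delta_j\le d_{p(j)}-d_j$ and $|\Delta_j|\le C$.

**Step 3: telescoping.** Since $X_j\ge0$,
$$
\begin{aligned}
Z_j(t+1)^2-Z_j(t)^2&=2X_j\Delta_j+2(Z_j-X_j)\Delta_j+\Delta_j^2\\
&\le 2X_j(d_{p(j)}-d_j)+2C\delta(t)+C^2 .
\end{aligned}
$$
Sum over $j$ using (3), and then over $t<T$ using $Z_j(0)=0$:
$$
\sum_j Z_j(T)^2\le 3nC^2T+2nC\sum_{t<T}\delta(t)=o(T^2).
$$
Thus $R_j(T)=F_j(T)+o(T)$ for every $j\neq r$. If all in-neighbors of $j$ have rate $\lambda$, then $F_j(T)/T\to\lambda$, and so $j$ has rate $\lambda$. Induction along a topological order, starting at $r$, proves the first assertion. The others follow from the strong law of large numbers and Lemma 1. ∎

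### C. Proof of Lemma 2

Take nodes $r,1,2,3,4$ with $\mathrm{In}(1)=\mathrm{In}(2)=\{r\}$, $\mathrm{In}(3)=\{1\}$ and $\mathrm{In}(4)=\{1,2\}$. Let $\mathcal S=\{s^0,s^1,s^2\}$, where the offered capacities $(\mu_1,\mu_2,\mu_3,\mu_4)$ are
$$
s^0:(14,14,14,14),\qquad s^1:(0,1,15,15),\qquad s^2:(25,24,9,9).
$$
Each nonzero entry is realized by a link of its own. The activation $s^0$ shows that $\lambda_{\mathrm{DAG}}\ge14$.

We have $R_r(t)=13t$, and nothing is forwarded in slot $0$. The run then proceeds as follows, where $m\ge2$.

| $t$ | $(R_1,R_2,R_3,R_4)$ | $p(4)$ | $(w_1,w_2,w_3,w_4)$ | $s$ | $(d_1,d_2,d_3,d_4)$ |
|---|---|---|---|---|---|
| $1$ | $(0,0,0,0)$ | $2$ | $(13,13,0,0)$ | $s^2$ | $(13,13,0,0)$ |
| $2$ | $(13,13,0,0)$ | $2$ | $(0,0,13,13)$ | $s^1$ | $(0,1,13,13)$ |
| $3$ | $(13,14,13,13)$ | $1$ | $(26,25,0,0)$ | $s^2$ | $(25,24,0,0)$ |
| $2m$ | $(25m-12,\ 25m-12,\ 24m-35,\ 24m-35)$ | $2$ | $(-11,\ -11,\ m+23,\ m+23)$ | $s^1$ | $(0,1,15,15)$ |
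| $2m+1$ | $(25m-12,\ 25m-11,\ 24m-20,\ 24m-20)$ | $1$ | $(9-m,\ m+24,\ m+8,\ m+8)$ | $s^2$ | $(25,24,9,9)$ |

In each row the listed activation is the unique maximizer. This is immediate except in the last row. There the total weight of $s^2$ exceeds that of $s^0$ by at least $10(m+24)-10(m+8)>0$, and that of $s^1$ by at least $23(m+24)-12(m+8)>0$.

In the last two rows the deficits are $(m+12,m+12,m+23,m+23)$ and $(m+25,m+24,m+8,m+8)$, so the offered capacity is fully used. Each row therefore leads to the next, and the last row leads to the row for $2(m+1)$. Hence $R_3(T)/T\to12$. ∎

The same run remains admissible if $\mathcal S$ is closed under switching links off, because the weights $w_j^+$ are nonnegative.

Parallel links are allowed in [1] (see its Lemma 3), but they too can be avoided. Add relays $u_0,u_1,u_2$, fed from $r$ by links of capacity $14$ that every activation turns on. Let the links of $s^i$ into nodes $1,\dots,4$ start at $u_i$, and keep $1\to3$, $1\to4$ and $2\to4$ as links that are never activated. Each relay holds $13(t-1)$ packets at time $t\ge1$, and the relays add the same amount to all three total weights. Nodes $1,\dots,4$ then repeat the run above one slot later.
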